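\documentclass[twoside,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HG}{\mathcal{H}^1_\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Thick fluids with smooth data and a {L}agrange multiplier concentrated on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A thick fluid is an incompressible fluid whose shear rate cannot exceed a given threshold. The constraint produces an additional viscosity, a Lagrange multiplier, which has been constructed as an element of the dual of $L^\infty$. Whether this multiplier can be chosen to be a function has remained open. We show that the answer is negative. For a smooth bounded planar domain, a constant threshold, the no-slip condition and a force which is smooth up to the boundary, a flow starting from rest develops a multiplier concentrated on a curve. This multiplier is unique among Radon measures, so that no weak solution with integrable stress exists. The same holds for the stationary Stokes problem, where the stresses of the approximating power-law fluids concentrate on the curve as the exponent tends to infinity.

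\vspace{2mm}
\noindent \textbf{AMS (MOS) subject classification:} 35K86, 35Q35, 49J40, 76A05.
\end{abstract}

%%%%% Section 1. %%%%%
\section{Introduction}

The viscosity of certain dense suspensions rises abruptly when the shear rate approaches a critical value. Thick fluids are the idealization in which this value cannot be exceeded at all. This paper concerns the stress which enforces the constraint. We prove that it can concentrate on a curve, although all the data are smooth.

Let $0<T<+\infty$, let $\Omega\subset\R^2$ be a bounded smooth domain and put $Q:=\Omega\times(0,T)$. The velocity $u$, the pressure $\pi$ and the additional viscosity $\lambda$ formally satisfy
\begin{gather}
	\partial_t u+u\cdot\nabla u-\dv\bigl((2\nu+\lambda)Du\bigr)+\nabla\pi=f,
	\quad \dv u=0 \quad\mbox{in }Q, \label{sys1}\\
	|Du|\le 1,\quad \lambda\ge 0,\quad \lambda\,(1-|Du|)=0 \quad\mbox{in }Q, \label{sys2}\\
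	u=0 \quad\mbox{on }\partial\Omega\times(0,T),\qquad u(0)=0\quad\mbox{in }\Omega. \label{sys3}
\end{gather}
Here $Du$ is the symmetric gradient, $\nu>0$ is the viscosity and $f$ is a given force.

The stationary Stokes problem with this constraint was studied by De los Reyes and Stadler \cite{DS14}. Rodrigues \cite{Rod14} formulated \eqref{sys1}--\eqref{sys3} as a variational inequality, obtained it as a limit of power-law fluids and proved its well-posedness; see also \cite{MR16}, and \cite{BBS25} for compressible flows. The multiplier does not appear in the variational inequality and has to be recovered afterwards. The natural estimate for its approximations is in $L^1$ only, and accordingly it has been obtained as a charge, that is, as an element of $L^\infty(Q)'$. We refer to Azevedo, Rodrigues and Santos \cite{ARS20} and, for the system with convection, to the recent paper \cite{RS26}.

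Much more is known for a scalar unknown under the constraint $|\nabla u|\le1$. Br\'ezis \cite{Bre72} found a bounded multiplier in elastic--plastic torsion, De Pascale, Evans and Pratelli \cite{DEP04} proved $L^q$ bounds for transport densities, and Azevedo and Santos \cite{AS17} obtained multipliers in $L^q$ for a class of thresholds including the constants. For the related limiting strain models without incompressibility, Beck, Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BBMS17} showed that the stress has no singular part inside the domain. These results make it natural to ask whether the multiplier of a thick fluid is a function, so that \eqref{sys2} holds almost everywhere. The survey \cite[Section~2.3]{RS19} records that, beyond the existence of a charge, properties of the multiplier are unknown outside the scalar case.

We answer this question in the negative. In our example the threshold is attained only on an arc $\Gamma$ joining two walls, and $\lambda$ is a positive multiple of the length measure on $\Gamma$. The arc acts as a stretched thread which supports a jump of the pressure. Such curved bars along lines of maximal strain, logarithmic spirals among them, are familiar from Michell's theory of optimal trusses \cite{Mic04, BGS08}, whose classical examples have point loads. Here the load has to be smooth, and we must exclude that the thread can be replaced by a diffuse stress. This requires an incompressible flow which stretches $\Gamma$ at the maximal rate, vanishes on the walls, and has a strictly smaller shear rate at all other points. Its construction is the main part of the proof.

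The paper is organized as follows.

In Section 2, we define solutions and multipliers and state the results.

In Section 3, we give conditions under which a flow with a pressure jump across an arc solves the variational inequality, and we prove that its multiplier is unique.

In Section 4, we construct the example. We first associate an explicit incompressible flow with any spiral. We then choose a spiral whose direction of winding reverses slowly, and we attach it to two walls at rest by a local correction and Brouwer's theorem. Next, we use the viscous stress to make the force smooth. Finally, we pass to the limit in the power-law approximation.

\begin{itemize}
 \item[1.] Introduction
 \item[2.] Main results
 \begin{itemize}
  \item[2.1.] Solutions and multipliers
  \item[2.2.] Concentration of the multiplier
  \item[2.3.] Remarks
 \end{itemize}
 \item[3.] Identification of the multiplier
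 \item[4.] Construction of the flow
 \begin{itemize}
  \item[4.1.] The flow associated with a spiral
  \item[4.2.] Profiles near the walls
  \item[4.3.] Correction at the end points
  \item[4.4.] The conditions on the outer wall
  \item[4.5.] Choice of the force
  \item[4.6.] Passage to the limit as $p\to\infty$
 \end{itemize}
\end{itemize}

%%%%% Section 2. %%%%%
\section{Main results}

\subsection{Solutions and multipliers}

For a symmetric matrix $A$ we put $|A|:=(\frac12A:A)^{1/2}$. Thus a trace-free symmetric $2\times2$ matrix has the eigenvalues $\pm|A|$. The value of the threshold is immaterial: replacing $u$ by $ku(x,kt)$, $k>0$, multiplies it by $k$ and changes only $\nu$, $T$ and $f$. We use the notation
$$
	V:=\bigl\{v\in H^1_0(\Omega)^2 : \dv v=0\bigr\},\qquad
	K:=\bigl\{v\in V : |Dv|\le1\ \mbox{a.e.\ in }\Omega\bigr\}.
$$
Problem (P) consists in finding $u\in H^1(0,T;L^2(\Omega)^2)$ with $u(0)=0$ such that, for a.a.\ $t\in(0,T)$, we have $u(t)\in K$ and
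\begin{equation}
	\int_\Omega(\partial_tu+u\cdot\nabla u-f)\cdot(v-u)\,dx+2\nu\int_\Omega Du:D(v-u)\,dx\ge0
	\quad\mbox{for all }v\in K. \label{VI}
\end{equation}
For every $f\in L^2(Q)^2$ it has exactly one solution \cite{Rod14}, \cite[Theorem~2.1]{RS26}. We call (S) the stationary Stokes problem, obtained by dropping $\partial_tu+u\cdot\nabla u$. Its unique solution is the minimizer over $K$ of
$$
	J(v):=\nu\int_\Omega Dv:Dv\,dx-\int_\Omega f\cdot v\,dx .
$$

\paragraph{Definition 2.1.}
{\it Let $u$ be the solution of {\rm (P)}, and suppose that $Du$ is continuous. A multiplier for $u$ is a nonnegative Radon measure $\lambda$ on $Q$ which is concentrated on $\{|Du|=1\}$ and satisfies
\begin{equation}
	\int_Q\bigl\{(\partial_tu+u\cdot\nabla u-f)\cdot v+2\nu Du:Dv\bigr\}\,dxdt+\int_QDu:Dv\,d\lambda=0
	\label{mult}
\end{equation}
for all $v\in C_c^\infty(Q)^2$ with $\dv v=0$. For {\rm (S)}, the time variable and the term $\partial_tu+u\cdot\nabla u$ are omitted.}
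\vspace{2mm}

In particular, every function $\lambda\in L^1_{\rm loc}(Q)$ which satisfies \eqref{sys1} in distributions and \eqref{sys2} almost everywhere is a multiplier.

By an \emph{arc} we mean a smooth embedded curve $\Gamma\subset\overline\Omega$ which meets $\partial\Omega$ exactly at its two end points, and does so transversally. We write $\ell$ for its length and $\HG$ for the length measure on it.

\subsection{Concentration of the multiplier}

\paragraph{Theorem 2.1.}
{\it There exist a bounded smooth domain $\Omega\subset\R^2$ and an arc $\Gamma$ with the following property. For all $\nu>0$ and $0<t_0<T$ there is a force $f\in C^\infty(\overline Q)^2$ such that:
\begin{itemize}
 \item[\rm (i)] the solution $u$ of {\rm (P)} belongs to $C^\infty([0,T];C^{1,1}(\overline\Omega)^2)$, and
 $$\bigl\{(x,t)\in\overline Q : |Du(x,t)|=1\bigr\}=\Gamma\times[t_0,T];$$
 \item[\rm (ii)] $u$ has exactly one multiplier, namely $\lambda=m(t)\,\HG\otimes dt$, where $m\in C^\infty([0,T])$ vanishes on $[0,t_0]$ and is positive on $(t_0,T]$.
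\end{itemize}
In particular, no multiplier belongs to $L^1_{\rm loc}(Q)$.}
\vspace{2mm}

The second result concerns the stationary problem and its approximation by power-law fluids. For $p>2$, let $u_p$ be the minimizer of $J(v)+\frac2p\int_\Omega|Dv|^pdx$ over $V\cap W_0^{1,p}(\Omega)^2$. It solves
$$
	-\dv(2\nu Du_p+S_p)+\nabla\pi_p=f,\qquad S_p:=|Du_p|^{p-2}Du_p .
$$

\paragraph{Theorem 2.2.}
{\it The domain and the arc of Theorem~{\rm 2.1} also have the following property. For every $\nu>0$ there exist $f\in C^\infty(\overline\Omega)^2$ and a constant $m>0$ such that the solution $u$ of {\rm (S)} belongs to $C^{1,1}(\overline\Omega)^2$, satisfies $\{|Du|=1\}=\Gamma$, and has the unique multiplier $m\HG$. Moreover, as $p\to\infty$,
$$
	u_p\to u\quad\mbox{in }V,\qquad S_p\to m\,Du\,\HG\quad\mbox{weakly star as measures on }\overline\Omega .
$$
In particular, $\|S_p\|_{L^r(\Omega)}\to\infty$ for every $r>1$.}
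\vspace{2mm}

A stress cannot concentrate on a set of zero length, so the dimension of the support in Theorem~2.2 is the smallest possible. This is an instance of the dimensional estimates of \cite{ADHR19}, and we include the short proof of the case needed here.

\paragraph{Proposition 2.1.}
{\it Let $S$ be a Radon measure on $\Omega$ with values in the trace-free symmetric matrices. Suppose that $\int_\Omega Dv:dS=\int_\Omega(f_0\cdot v+f_1:Dv)\,dx$ for all solenoidal $v\in C_c^\infty(\Omega)^2$, where $f_0$ and $f_1$ are locally integrable. Then $|S|(B)=0$ for every Borel set $B$ with $\mathcal H^1(B)=0$.}

\subsection{Remarks}

\paragraph{Remark 2.1.}
A nonnegative charge with $\lambda(1-|Du|)=0$ vanishes on each set $\{|Du|\le1-1/j\}$. In Theorem~2.1 these sets exhaust $Q$ up to a null set. Hence the generalized multipliers of \cite{RS26} are nonzero and purely finitely additive for our data.

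\paragraph{Remark 2.2.}
Integrable multipliers also fail to exist in every higher dimension, on $\Omega\times\mathbb T^k$. Indeed, the planar part of the average over $\mathbb T^k$ of an admissible field belongs to $K$. Therefore $(u,0)$ solves the variational inequality with the force $(f,0)$. It attains the threshold on a null set, and it does not satisfy \eqref{mult} with $\lambda=0$.

\paragraph{Remark 2.3.}
Our domain is a small deformation of an annulus, and the force is specially constructed. We make no assertion about simply connected domains or generic forces.

%%%%% Section 3. %%%%%
\section{Identification of the multiplier}

Let $\gamma:[0,\ell]\to\overline\Omega$ parametrize an arc $\Gamma$ by arclength $\sigma$. Put $\tau:=\gamma'$, let $N$ be $\tau$ rotated by $\pi/2$, and define the curvature by $\tau'=\kappa N$. Near $\Gamma$ we use the coordinates $x=\gamma(\sigma)+nN(\sigma)$. For $v=\nabla^\perp w:=(-\partial_2w,\partial_1w)$ one has
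\begin{equation}
\begin{split}
	\tau\cdot Dv\,\tau&=-\partial_n\Bigl(\frac{w_\sigma}{1-\kappa n}\Bigr),\\
	2\,\tau\cdot Dv\,N&=-w_{nn}+\frac1{1-\kappa n}\Bigl\{\partial_\sigma\Bigl(\frac{w_\sigma}{1-\kappa n}\Bigr)-\kappa w_n\Bigr\},
\end{split} \label{fermi}
\end{equation}
and $|Dv|^2=(\tau\cdot Dv\,\tau)^2+(\tau\cdot Dv\,N)^2$. Moreover, every $C^1$ field $v$ satisfies
\begin{equation}
	\int_\Gamma\tau\cdot Dv\,\tau\,d\sigma=\bigl[v\cdot\tau\bigr]_{\sigma=0}^{\sigma=\ell}-\int_\Gamma\kappa\,v\cdot N\,d\sigma. \label{length}
\end{equation}

\paragraph{Lemma 3.1.}
{\it Every $v\in K$ satisfies $-\int_\Gamma\kappa\,v\cdot N\,d\sigma\le\ell$.}

\paragraph{Proof.}
Extend $v$ by zero. By Korn's inequality $v\in W^{1,4}(\R^2)^2$, so $v$ is continuous and vanishes at the end points of $\Gamma$. Its mollifications $v_j$ satisfy $|Dv_j|\le1$ and converge uniformly to $v$. Apply \eqref{length} to $v_j$ and let $j\to\infty$. \hfill$\Box$

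\paragraph{Proposition 3.1.}
{\it Let $\Gamma$ be an arc with nonconstant curvature, and let $m\in C([0,T])$ be nonnegative. Let $u\in C^1([0,T];C^{1,1}(\overline\Omega)^2)$ satisfy $u(0)=0$ and $u(t)\in K$ for all $t$. Assume that:
\begin{itemize}
 \item[\rm (a)] the set $\{|Du|=1\}$ lies in $\Gamma\times[0,T]$ and contains $\Gamma\times\{m>0\}$, and $Du=\tau\otimes\tau-N\otimes N$ on this set;
 \item[\rm (b)] $q$ is a $C^1$ function on $(\overline\Omega\setminus\Gamma)\times[0,T]$, which is $C^1$ up to $\Gamma$ from either side and satisfies $q|_{n=0+}-q|_{n=0-}=2m\kappa$;
 \item[\rm (c)] $f=\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla q$ a.e.\ in $(\Omega\setminus\Gamma)\times(0,T)$.
\end{itemize}
Then $u$ solves {\rm (P)}, and $m(t)\,\HG\otimes dt$ is its only multiplier. The corresponding statement holds for {\rm (S)}.}

\paragraph{Proof.}
For $v\in V$, (b) gives $\int_{\Omega\setminus\Gamma}\nabla q\cdot v\,dx=-2m\int_\Gamma\kappa\,v\cdot N\,d\sigma$. Hence, by (c),
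\begin{equation}
	\int_\Omega(\partial_tu+u\cdot\nabla u-f)\cdot v\,dx+2\nu\int_\Omega Du:Dv\,dx=2m\int_\Gamma\kappa\,v\cdot N\,d\sigma . \label{work}
\end{equation}
If $m(t)>0$, then (a) and \eqref{length} yield $\int_\Gamma\kappa\,u\cdot N\,d\sigma=-\ell$. Replacing $v$ by $v-u$ in \eqref{work} and using Lemma~3.1, we obtain \eqref{VI}. For smooth solenoidal $v$ with compact support, the right-hand side of \eqref{work} equals $-m\int_\Gamma Du:Dv\,d\sigma$, again by (a) and \eqref{length}. This proves \eqref{mult}.

Let $\mu$ be the difference of two multipliers. By (a), we may regard it as a signed Radon measure on $(0,\ell)\times(0,T)$, and $\int\tau\cdot Dv\,\tau\,d\mu=0$ for all solenoidal test fields. Take $\psi\in C_c^\infty((0,\ell)\times(0,T))$ and $v=\nabla^\perp w$, where near $\Gamma$ either $w=n\psi$ or $w=\psi$. By \eqref{fermi},
$$
	\int\psi_\sigma\,d\mu=0,\qquad\int\kappa\,\psi_\sigma\,d\mu=0 .
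$$
The first identity says that $\mu=d\sigma\otimes\mu_0$ for a measure $\mu_0$ on $(0,T)$. The second then gives $\kappa'\mu=0$. Since $\kappa'\not\equiv0$, we conclude that $\mu=0$. The argument for (S) is the same. \hfill$\Box$

\paragraph{Proof of Proposition 2.1.}
We may assume that $B$ is compact. Its projection $B_1$ onto the $x_1$-axis is a compact null set. Choose smooth functions $\Xi_j$ on $\R$ such that $0\le\Xi_j''\le1$, $\Xi_j''\to1_{B_1}$ pointwise, and $\Xi_j,\Xi_j'\to0$ locally uniformly. Test with $v=\nabla^\perp(\psi(x)\Xi_j(x_1))$, where $\psi\in C_c^\infty(\Omega)$. By dominated convergence, $\int_{B_1\times\R}\psi\,dS_{12}=0$. Thus $|S_{12}|(B)=0$. Rotating the axes by $\pi/4$ gives $|S_{11}|(B)=0$. \hfill$\Box$

%%%%% Section 4. %%%%%
\section{Construction of the flow}

Subsections 4.1--4.4 prove the following kinematic statement. The theorems are deduced from it in Subsections 4.5 and 4.6.

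\paragraph{Proposition 4.1.}
{\it There exist a bounded smooth domain $\Omega$, an arc $\Gamma$ and a smooth solenoidal field $U$, defined in a neighborhood of $\overline\Omega$ and vanishing on $\partial\Omega$, such that
\begin{equation}
	DU=\tau\otimes\tau-N\otimes N\quad\mbox{on }\Gamma,\qquad
	1-|DU|^2\ge c_*\dist(\cdot,\Gamma)^2\quad\mbox{in }\overline\Omega \label{kin}
\end{equation}
for some $c_*>0$. The curvature of $\Gamma$ is constant near each end point, but it is not constant on $\Gamma$.}
\vspace{2mm}

We fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\subsection{The flow associated with a spiral}

Write $x=e^s(\cos\varphi,\sin\varphi)$. For a function $h$, let $\cD h\in\R^2$ be the pair of polar components $(D_{rr},D_{r\varphi})$ of $Dv$, where $v=\nabla^\perp(e^{2s}h)$. Since $v_r=-e^sh_\varphi$ and $v_\varphi=e^s(h_s+2h)$, we have
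$$
	\cD h=\Bigl(-h_\varphi-h_{s\varphi},\ \tfrac12(h_{ss}+2h_s-h_{\varphi\varphi})\Bigr),\qquad|\cD h|=|Dv| .
$$
Consider a curve $\varphi=\Phi(s)$ and put
$$
	\beta:=\Phi',\quad\alpha:=\arctan\beta,\quad
	c:=\cos2\alpha=\frac{1-\beta^2}{1+\beta^2},\quad d:=\sin2\alpha=\frac{2\beta}{1+\beta^2}.
$$
Its tangent makes the angle $\alpha$ with the radial direction. Hence $Dv=\tau\otimes\tau-N\otimes N$ on the curve if and only if $\cD h=E:=(c,d)$ there. Its curvature is
\begin{equation}
	\kappa=e^{-s}\bigl(\sin\alpha+(\sin\alpha)'\bigr). \label{curv}
\end{equation}
From now on we use the variables $s$ and $\zeta:=\varphi-\Phi(s)$, where $\zeta$ is taken modulo $2\pi$ in $[-\pi,\pi]$. Partial derivatives refer to these variables, so that
\begin{equation}
\begin{split}
	\cD h=\Bigl(&-h_\zeta-h_{s\zeta}+\beta h_{\zeta\zeta},\\
	&\ \tfrac12h_{ss}-\beta h_{s\zeta}+\tfrac12(\beta^2-1)h_{\zeta\zeta}+h_s-(\beta+\tfrac12\beta')h_\zeta\Bigr).
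\end{split} \label{Dh}
\end{equation}
The identities $c+d\beta=1$ and $2c\beta=d(1-\beta^2)$ give
\begin{equation}
	E\cdot\cD h=\tfrac d2h_{ss}-h_{s\zeta}+d\,h_s-(1+\tfrac d2\beta')h_\zeta . \label{EDh}
\end{equation}
Define the complex-valued functions
$$
	Y:=\beta(c+c')+ic,\qquad Z:=\tfrac12\bigl(Y'+(1-i\beta)Y\bigr),
$$
and let
\begin{equation}
\begin{gathered}
	g:=G_0(s)+\Re\bigl(G_1(s)e^{i\zeta}\bigr),\quad\mbox{where}\\
	G_0''+2G_0'=2(d-\Re Z),\qquad G_1'+(1-i\beta)G_1=Y
\end{gathered} \label{defg}
\end{equation}
and $G_0$ is real. Substitution in \eqref{Dh} yields
$\cD g=\bigl(\Im(Ye^{i\zeta}),\,d-\Re Z+\Re(Ze^{i\zeta})\bigr)$, that is,
\begin{equation}
\begin{gathered}
	\cD g=E-(1-\cos\zeta)X+\sin\zeta\;W,\\
	X:=(c,\Re Z),\qquad W:=(\Re Y,-\Im Z).
\end{gathered} \label{Dg}
\end{equation}
Thus $\cD g=E$ on the curve $\zeta=0$. Since $\Im Z=\frac12(1-\beta^2)(c+c')$, we also have $E\cdot W=0$. Whenever $|E|=1$ and $E\cdot W=0$, expansion of the square gives, for every $X\in\R^2$,
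\begin{equation}
\begin{gathered}
	1-\bigl|E-(1-\cos\zeta)X+\sin\zeta\;W\bigr|^2=2(1-\cos\zeta)\,\Theta,\\
	\Theta:=E\cdot X-\bigl|\sin\tfrac\zeta2\,X-\cos\tfrac\zeta2\,W\bigr|^2 .
\end{gathered} \label{slack}
\end{equation}

For logarithmic spirals with $|\beta|<1$, the factor $\Theta$ turns out to be positive except at $\beta=0$, $\zeta=\pi$. We remove this exception as follows. Fix a smooth $2\pi$-periodic function $H_*$, supported in $\{|\zeta|>\pi-1\}$, with $H_*'(\pi)<0$, and put
$$
	h_*:=\eta\,\chi\bigl(4\beta(s)\bigr)H_*(\zeta).
$$

\paragraph{Lemma 4.1.}
{\it One can fix $\eta>0$ so that the following holds. For every $b\in(\frac12,1)$ there exist $\delta\in(0,1]$ and $c_0>0$ such that
$$
	1-|\cD(g+h_*)|^2\ge c_0\zeta^2
$$
at every $s$ where $|\beta|\le b$ and $|\beta'|+|\beta''|\le\delta$.}

\paragraph{Proof.}
The quantities $\cD g$, $\cD h_*$ and $\Theta$ are continuous functions of $(\beta,\beta',\beta'',\zeta)$. First let $\beta'=\beta''=0$. Then $X=c(1,\beta)$ and $W=c(\beta,-\frac12(1-\beta^2))$. With $\mathsf s:=\sin\frac\zeta2$ and $\mathsf c:=\cos\frac\zeta2$ we find
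$$
	\Theta=c\Bigl\{1-(1-\beta^2)\Bigl(\mathsf s^2-\beta\,\mathsf s\mathsf c+\frac{1+\beta^2}4\,\mathsf c^2\Bigr)\Bigr\}
	\ge c\Bigl(\beta^4\mathsf s^2+\frac12\mathsf c^2\Bigr),
$$
where we used $|\beta\,\mathsf s\mathsf c|\le\beta^2\mathsf s^2+\frac14\mathsf c^2$. Hence $\Theta>0$ for $|\beta|<1$, except at $(\beta,\zeta)=(0,\pi)$. At that point $\cD g=(-1,0)$ and $\cD g\cdot\cD h_*=\eta H_*'(\pi)<0$.

Let $R:=\{|\beta|\le\frac12,\ |\zeta|\ge\pi-1\}$. Near $(0,\pi)$ we have $|\cD g|\le1$, and $\eta^{-1}\cD g\cdot\cD h_*$ is bounded above by a negative constant. On the rest of $R$, $|\cD g|$ stays away from $1$. Thus we can fix $\eta$ so small that $|\cD(g+h_*)|<1$ on $R$. On the closure of the complement of $R$ in $\{|\beta|\le b\}$ we have $\Theta>0$, while $\cD h_*=0$ for all values of $\beta'$ and $\beta''$. By compactness, both strict inequalities persist for small $\beta'$ and $\beta''$. The assertion follows from \eqref{slack}. \hfill$\Box$

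\subsection{Profiles near the walls}

A line of maximal stretching meets a no-slip wall at the angle $\pi/4$. Therefore $c$ must vanish at the walls. It will do so according to the following profiles. Put
$$
	k_0(s):=1-e^{-s}(\cos s+\sin s),\qquad\mbox{so that }k_0(0)=k_0'(0)=0 .
$$

\paragraph{Lemma 4.2.}
{\it There exist $s_0>1$, a smooth function $k^{\rm in}$ on $[-1,\infty)$, and smooth functions $k^\xi$ on $(-\infty,1]$, depending continuously in $C^2$ on $\xi\in\mathbb C$, $|\xi|\le1$, with the following properties. Each of these functions $k$ equals $k_0$ for $|s|\le1$, equals $1$ for $|s|\ge s_0$, and satisfies
$$
	k''+2k'+2k\ge2 .
$$
Moreover,}
\begin{equation}
	\int_{-\infty}^0k^\xi(s)\,e^{(1+i)s}\,ds=\xi . \label{moment}
\end{equation}

\paragraph{Proof.}
For $0\le\varrho\in C_c^\infty(-\infty,-1)$ put $z(s):=\int_{-\infty}^s\sin(s-y)\varrho(y)\,dy$. These functions form a convex cone. They vanish near $-\infty$ and satisfy $z''+z=\varrho$. The four real components of
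$$
	\Bigl(z(0),\ z'(0),\ \int_{-\infty}^0z(s)e^{is}\,ds\Bigr)\in\R\times\R\times\mathbb C
$$
are the integrals of $\varrho$ against
$$
	-\sin y,\quad\cos y,\quad\tfrac12y\sin y,\quad\tfrac12(\sin y-y\cos y).
$$
Every nontrivial linear combination of these four functions changes sign on $(-\infty,-1)$. Hence the convex cone of attained values lies in no half-space, and so it is the whole space.

Choose $z_0$ with the values $(-1,-1,-1/(1+i))$, and $z_1,\dots,z_4$ with the values $(0,0,1)$, $(0,0,-1)$, $(0,0,i)$, $(0,0,-i)$, respectively. Put
$$
	k^\xi:=1+e^{-s}\bigl\{z_0+(\Re\xi)^+z_1+(\Re\xi)^-z_2+(\Im\xi)^+z_3+(\Im\xi)^-z_4\bigr\}.
$$
Finally, put $k^{\rm in}(s):=1+e^{-s}z_5(-s)$, where $z_5$ in the cone has $z_5(0)=-1$ and $z_5'(0)=1$. All the assertions follow, because $k=1+e^{-s}z$ satisfies $k''+2k'+2k=2+e^{-s}(z''+z)$. \hfill$\Box$
\vspace{2mm}

Let $k$ be one of these profiles, let $\theta\in\{1,-1\}$, and take
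\begin{equation}
	c=\varepsilon k,\qquad\beta=\theta\sqrt{(1-c)/(1+c)}. \label{wall}
\end{equation}
As $\varepsilon\to0$ we have, uniformly in $s$ and $\xi$, $\beta=\theta+O(\varepsilon)$, $d=\theta+O(\varepsilon^2)$ and
\begin{equation}
	Y=\varepsilon\bigl(\theta(k+k')+ik\bigr)+O(\varepsilon^2),\qquad
	\Re Z=\frac{\theta\varepsilon}2(k''+2k'+2k)+O(\varepsilon^2). \label{lin}
\end{equation}
Since $X$ and $W$ are $O(\varepsilon)$, it follows for all small $\varepsilon>0$ that
\begin{equation}
	\Theta=\frac\varepsilon2(k''+2k'+2k)+O(\varepsilon^2)\ge\frac\varepsilon2 . \label{wallslack}
\end{equation}

\subsection{Correction at the end points}

To obtain a force which is smooth up to the boundary, we need $\Gamma$ to be circular near its ends. This modification violates the constraint in a thin layer. We restore the constraint by a correction which slightly moves the wall.

In this subsection $s\in[-1,1]$ is measured from the wall, and $\varepsilon$ is fixed so that \eqref{wallslack} holds. For small $\rho>0$ we take
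\begin{equation}
	c=\varepsilon k_0+\Lambda,\qquad\Lambda(s):=-\chi(s/\rho^2)\bigl(\sinh^2s+\varepsilon k_0(s)\bigr), \label{layer}
\end{equation}
and $\beta=\theta\sqrt{(1-c)/(1+c)}$. For $|s|\le\rho^2$ this gives $c=-\sinh^2s$ and $\sin\alpha=\theta\cosh s/\sqrt2$. By \eqref{curv}, the curvature is constant there. Note that $\Lambda$ is supported in $\{|s|\le2\rho^2\}$, that $\Lambda(0)=\Lambda'(0)=0$, and that
\begin{equation}
	|\Lambda|\le C\rho^4,\qquad|\Lambda'|\le C\rho^2,\qquad|\Lambda''|\le C \label{Lam}
\end{equation}
with an absolute constant $C$. Let $g$ be given by \eqref{defg} with $G_0(0)=G_0'(0)=G_1(0)=0$. Since $Y(0)=0$, we have $g=g_s=0$ on $\{s=0\}$. Moreover, $G_0$ and $G_1$ are bounded in $C^2([-1,1])$ independently of $\rho$.

\paragraph{Lemma 4.3.}
{\it Put $c_1:=\varepsilon/20$. For every sufficiently small $\rho$ there exist smooth functions $h(s,\zeta)$ and $\omega(\zeta)$, periodic in $\zeta$ and both $O(|\zeta|^3)$, such that $h=0$ for $|s|\ge\frac12$, $|\omega|\le\rho$, and}
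\begin{gather*}
	g+h=0,\quad\nabla(g+h)=0\quad\mbox{on }\{s=\omega(\zeta)\},\\
	1-|\cD(g+h)|^2\ge c_1\zeta^2\quad\mbox{for }|s|\le1 .
\end{gather*}

\paragraph{Proof.}
We construct $h=h_1+h_2+h_3$ in three steps. All constants are independent of $\rho$.

\subparagraph{1.}
We first confine the violation to a small square. Let $E^0$, $X^0$, $W^0$ be the vectors which correspond to $c=\varepsilon k_0$. On the support of $\Lambda$, the quantities $c$, $c'$, $\beta-\theta$ and $\beta'$ are $O(\rho^2)$, both with and without the modification. Therefore
$$
	E=E^0+O(\rho^2),\quad W=W^0+O(\rho^2),\quad X=X^0+\bigl(0,\tfrac\theta2\Lambda''\bigr)+O(\rho^2).
$$
Put
$$
	h_1:=\theta\Lambda(s)(1-\cos\zeta)\bigl(1-\chi(\zeta/\rho)\bigr).
$$
By \eqref{Dh} and \eqref{Lam}, the difference $\cD h_1-(0,\frac12\partial_s^2h_1)$ is bounded by $C(\rho^2|\zeta|+\rho^4)$. It vanishes for $|\zeta|\le\rho$, so it is $O(\rho\zeta^2)$. Hence
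\begin{gather*}
	\cD(g+h_1)=E-(1-\cos\zeta)X^1+\sin\zeta\;W,\\
	X^1=X^0+\bigl(0,\tfrac\theta2\chi(\zeta/\rho)\Lambda''\bigr)+O(\rho).
\end{gather*}
Apply \eqref{slack} with $X^1$ in place of $X$. The factor $\Theta$ is bounded, and by \eqref{wallslack} it is at least $\varepsilon/4$ outside $\Pi:=\{|s|\le2\rho,\ |\zeta|\le2\rho\}$ when $\rho$ is small. Since $4\pi^{-2}\zeta^2\le2(1-\cos\zeta)\le\zeta^2$, there is a constant $M>0$ such that
\begin{equation}
	1-|\cD(g+h_1)|^2\ge(2c_1-M1_\Pi)\zeta^2,\qquad|\cD(g+h_1)-E|\le C|\zeta| . \label{step1}
\end{equation}

\subparagraph{2.}
Next we remove the violation in $\Pi$. Choose $\widehat H,\widehat F\in C_c^\infty(\R)$ with $\widehat H(0)=0$ and
\begin{gather*}
	\widehat H'(y)=My^2\ \mbox{ for }|y|\le2,\qquad-\frac{c_1}4y^2\le\widehat H'(y)\le My^2\ \mbox{ on }\R,\\
	\widehat F'(y)=1\ \mbox{ for }|y|\le3,\qquad-\frac{c_1}{4M}\le\widehat F'(y)\le1\ \mbox{ on }\R .
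\end{gather*}
This is possible because the derivatives may be slightly negative on long intervals. Put $H(\zeta):=\rho^3\widehat H(\zeta/\rho)$, $F(y):=\rho\widehat F(y/\rho)$ and
$$
	h_2:=H(\zeta)\bigl\{F(s+\theta\zeta/2)-F(\theta\zeta/2)\chi(4s)\bigr\}.
$$
The support of $H$ lies in $\{|\zeta|\le C_1\rho\}$ for some $C_1$. For $j=0,1,2$ we have $|H^{(j)}|\le C|\zeta|^{3-j}$ and $|F^{(j)}|\le C\rho^{1-j}$. Moreover,
$$
	\bigl(\tfrac d2\partial_s^2-\partial_s\partial_\zeta\bigr)\bigl\{H(\zeta)F(s+\theta\zeta/2)\bigr\}=-H'F'+\tfrac12(d-\theta)HF'',
$$
and on the support of this expression $|s|\le C\rho$, so that $d-\theta=O(\rho)$. It follows from \eqref{Dh} and \eqref{EDh} that
$$
	E\cdot\cD h_2=-H'(\zeta)F'(s+\theta\zeta/2)+O(\rho\zeta^2),\qquad|\cD h_2|\le C\rho|\zeta| .
$$
The product $H'F'$ equals $M\zeta^2$ on $\Pi$ and is at least $-\frac14c_1\zeta^2$ everywhere. Thus, by \eqref{step1}, the function $\bar g:=g+h_1+h_2$ satisfies
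\begin{equation}
	1-|\cD\bar g|^2\ge(2c_1-M1_\Pi)\zeta^2+2H'F'-C\rho\zeta^2\ge\bigl(\tfrac32c_1-C\rho\bigr)\zeta^2 . \label{step2}
\end{equation}

\subparagraph{3.}
Finally we determine the wall. We have
$$
	\bar g(0,\zeta)=0,\qquad\bar g_s(0,\zeta)=H(\zeta)F'(\theta\zeta/2)=O(|\zeta|^3),\qquad\bar g_{s\zeta}(0,\zeta)=O(\zeta^2).
$$
By \eqref{defg}, $g_{ss}=2d+2\Re(Z(e^{i\zeta}-1))+O(|s|)$, while $\partial_s^2h_1$ and $\partial_s^2h_2$ are $O(\zeta^2)$. Hence $\bar g_{ss}=2\theta+O(\rho)$ on $\{|s|\le\rho,\ |\zeta|\le2C_1\rho\}$. The derivatives $\bar g_{ss\zeta}$ and $\bar g_{s\zeta\zeta}$ are bounded there.

Consequently, for $|\zeta|\le2C_1\rho$ the equation $\bar g_s(s,\zeta)=0$ has a unique root $s=\omega(\zeta)$ in $[-\rho,\rho]$. This root is smooth and $|\omega|\le C|\zeta|^3$. It vanishes for $|\zeta|\ge C_1\rho$, and we extend it by zero. Put $g_*(\zeta):=\bar g(\omega(\zeta),\zeta)$. For $|\zeta|\le2C_1\rho$ we have
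$$
	g_*'=\bar g_\zeta,\qquad g_*''=\bar g_{\zeta\zeta}-\bar g_{s\zeta}^2/\bar g_{ss}\qquad\mbox{at }s=\omega(\zeta).
$$
At that point $\bar g_{s\zeta}=O(\zeta^2)$. Since $\bar g(0,\cdot)=0$, the values of $\bar g$, $\bar g_\zeta$ and $\bar g_{\zeta\zeta}$ there are $O(|\omega|)$. Therefore $|g_*|+|g_*'|+|g_*''|\le C|\zeta|^3$, and $g_*$ is supported in $\{|\zeta|\le C_1\rho\}$.

Put $h_3:=-g_*(\zeta)\chi(4s)$. Then $|\cD h_3|\le C\rho\zeta^2$, and \eqref{step2} gives the required inequality for small $\rho$. The function $\bar g+h_3$ and its $s$-derivative vanish on the graph of $\omega$. Hence its whole gradient vanishes there. \hfill$\Box$

\subsection{The conditions on the outer wall}

\paragraph{Proof of Proposition 4.1.}
Put $b:=\sqrt{(1-\varepsilon)/(1+\varepsilon)}$. We define a smooth function $\beta$ on an interval $[-1,L+1]$ by joining five consecutive pieces:
\begin{itemize}
 \item on $[-1,s_0]$, $\beta>0$ is determined by $c=\varepsilon k^{\rm in}+\Lambda$;
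 \item on an interval of length $L_1$, $\beta=b$;
 \item on a transition interval, $\beta$ decreases from $b$ to $-b$; it is odd about the midpoint, constant near the ends, and satisfies $|\beta'|+|\beta''|\le\delta$, with $\delta$ from Lemma~4.1;
 \item on an interval of length $L_2$, $\beta=-b$;
 \item on $[L-s_0,L+1]$, $\beta<0$ is determined by $c(s)=(\varepsilon k^\xi+\Lambda)(s-L)$.
\end{itemize}
We take $\varepsilon$ so small that \eqref{wallslack} holds and that, for all $\rho\le\varepsilon$, we have $\frac12<|\beta|<2$ outside the transition interval. We fix $\rho\le\varepsilon$ so that Lemma~4.3 applies for both signs $\theta$, and $L_2>8s_0$ with $e^{-L_2}\le\varepsilon^2$. It remains to choose $L_1$ and $\xi$.

Let $g$ be given by \eqref{defg} with $G_0(0)=G_0'(0)=G_1(0)=0$. We need
\begin{equation}
	(G_0'+2G_0)(L)=0,\qquad G_1(L)=0 . \label{close}
\end{equation}
These conditions say that the outer wall neither rotates nor translates. We have $2\Re Z=\Re Y'+\beta(2c+c')$, $Y(0)=Y(L)=0$ and $d-\beta c=\beta$. Also, $\int_0^L\beta c'\,ds=\int_{-\pi/4}^{\pi/4}4\sin^2\alpha\,d\alpha=\pi-2$. Therefore
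$$
	(G_0'+2G_0)(L)=2\int_0^L(d-\Re Z)\,ds=2\int_0^L\beta\,ds-(\pi-2).
$$
Now $\int_0^L\beta\,ds=b(L_1-L_2)+I(\xi)$, where the contribution $I(\xi)$ of the first and last pieces is continuous and $|I(\xi)|\le4s_0$. Thus the first condition in \eqref{close} determines $L_1>0$ as a continuous function of $\xi$.

For the second condition, \eqref{defg} gives
$$
	G_1(L)=\int_{-L}^0\exp\bigl\{y-i\bigl(\Phi(L+y)-\Phi(L)\bigr)\bigr\}\,Y(L+y)\,dy .
$$
The function $Y$ is bounded independently of all the parameters. Hence the range $y\le-s_0-L_2$ contributes $O(\varepsilon^2)$. On the remaining range $\beta=-1+O(\varepsilon)$, so the exponential equals $e^{(1+i)y}(1+O(\varepsilon|y|))$. By \eqref{Lam} and $\rho\le\varepsilon$, the expansion of $Y$ in \eqref{lin} remains valid. Using \eqref{moment} and $k^\xi(0)=0$, we obtain
$$
	G_1(L)=\varepsilon\int_{-\infty}^0e^{(1+i)y}\bigl\{(i-1)k^\xi-(k^\xi)'\bigr\}\,dy+O(\varepsilon^2)=2i\varepsilon\xi+O(\varepsilon^2).
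$$
The constant in the remainder depends only on $\chi$ and the profiles of Lemma~4.2. So, if $\varepsilon$ was chosen small enough, the continuous map $\xi\mapsto\xi-G_1(L)/(2i\varepsilon)$ sends the closed unit disc into itself. By Brouwer's theorem it has a fixed point. For this value of $\xi$, \eqref{close} holds.

The function $g-G_0(L)e^{-2(s-L)}$ generates the same velocity as $g$. By \eqref{close}, near $s=L$ it is exactly the function of Subsection~4.3 with $\theta=-1$. Hence Lemma~4.3 applies at both walls and provides $(h^{\rm in},\omega^{\rm in})$ and $(h^{\rm out},\omega^{\rm out})$. We define
\begin{gather*}
	\Omega:=\bigl\{\omega^{\rm in}(\zeta)<s<L+\omega^{\rm out}(\zeta)\bigr\},\qquad\Gamma:=\{\zeta=0,\ 0\le s\le L\},\\
	U:=\nabla^\perp\Bigl(e^{2s}\bigl\{g+h_*+h^{\rm in}(s,\zeta)+h^{\rm out}(s-L,\zeta)\bigr\}\Bigr).
\end{gather*}
Then $\Gamma$ is an arc and $U=0$ on $\partial\Omega$. The three corrections have disjoint supports and are $O(|\zeta|^3)$, so \eqref{Dg} gives the first assertion in \eqref{kin}. Next, $1-|DU|^2$ is bounded below by a positive multiple of $\zeta^2$. This follows from Lemma~4.3 where $|s|\le1$ or $|s-L|\le1$, from \eqref{wallslack} on the rest of the first and last pieces, and from Lemma~4.1 on the other three pieces. Since $\dist(\cdot,\Gamma)\le C|\zeta|$ in $\overline\Omega$, the second assertion in \eqref{kin} follows. Finally, $\kappa$ is constant near the ends by \eqref{layer}, and by \eqref{curv} it is not constant where $\beta=b$. \hfill$\Box$

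\subsection{Choice of the force}

The pressure jump $2m\kappa$ varies along $\Gamma$, so the tangential pressure gradient is discontinuous. We cancel this discontinuity by a jump of $\nu\Delta u$.

\paragraph{Proof of Theorem 2.1.}
Let $\Omega$, $\Gamma$ and $U$ be as in Proposition~4.1. Prolong $\Gamma$ slightly beyond $\partial\Omega$ with constant curvature. We use the coordinates $(\sigma,n)$ in a tube around the prolonged curve, so thin that its two end sections lie outside $\overline\Omega$. In this tube $|n|\le\dist(\cdot,\Gamma)$.

Choose $a,\widehat m\in C^\infty([0,T];[0,1])$ such that $a(0)=0$, $a<1$ on $[0,t_0)$, $a=1$ on $[t_0,T]$, $\widehat m=0$ on $[0,t_0]$ and $\widehat m>0$ on $(t_0,T]$. Put $m:=m_0\widehat m$, where $m_0>0$ will be small. For functions $w$ and $q$, and $v=\nabla^\perp w$, let
$$
	\mathcal R(w,q):=\partial_tv+aU\cdot\nabla v+a\,v\cdot\nabla U+v\cdot\nabla v-\nu\Delta v+\nabla q .
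$$
Since $\Delta v=\nabla^\perp\Delta w$, we have
$$
	\mathcal R\cdot\tau=\nu w_{nnn}+\frac{q_\sigma}{1-\kappa n}+\mathcal R_1,\qquad\mathcal R\cdot N=q_n+\mathcal R_2 .
$$
Here $\mathcal R_1$ and $\mathcal R_2$ are polynomials, with smooth coefficients and no constant term, in $w$, $w_n$, $w_{nn}$ and their derivatives with respect to $\sigma$ and $t$.

We solve $\mathcal R=0$ in formal power series
$$
	w=\sum_{j\ge3}w_j(\sigma,t)n^j,\qquad q=\sum_{j\ge0}q_j(\sigma,t)n^j,\qquad q_0:=2m\kappa .
$$
The coefficients of $n^j$ in the two equations determine $w_{j+3}$ and $q_{j+1}$ from $w_3,\dots,w_{j+2}$ and $\partial_\sigma q_0,\dots,\partial_\sigma q_j$. In particular,
$$
	w_3=-\frac{m\kappa'}{3\nu}.
$$
By induction, all the coefficients vanish for $t\le t_0$, and all except $q_0$ vanish for $\sigma$ outside the support of $\kappa'$. Borel's lemma provides smooth functions $\widehat w$ and $\widehat q$ with these Taylor series at $n=0$. We take them as sums of the above terms multiplied by cut-off functions of $n$, so that $\widehat w$ has the same vanishing properties. Then $\mathcal R(\widehat w,\widehat q)$ vanishes to infinite order at $n=0$.

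For small $r>0$ put
$$
	w:=1_{\{n>0\}}\chi(n/r)\widehat w,\qquad q:=1_{\{n>0\}}\chi(n/r)\widehat q,\qquad u:=aU+\nabla^\perp w,
$$
where $w$ and $q$ are extended by zero outside the tube. Since $\widehat w=O(n^3)$, we have $u\in C^\infty([0,T];C^{1,1}(\overline\Omega)^2)$ and $Du=aDU$ on $\Gamma$. Since $\kappa'$ vanishes near the end points, $w$ is supported in a fixed compact subset of $\Omega$ when $r$ is small. Hence $u=0$ on $\partial\Omega$.

Define $f$ by condition (c) of Proposition~3.1. Off $\Gamma$ it equals
$$
	a'U+a^2U\cdot\nabla U-\nu a\Delta U+\mathcal R(w,q).
$$
The last term vanishes for $n<0$, and all its derivatives tend to zero as $n\to0+$. Therefore $f\in C^\infty(\overline Q)^2$.

It remains to check the constraint. For $t<t_0$ we have $|Du|\le a(t)<1$. Let $t\ge t_0$, so that $a=1$. From $\widehat w=w_3n^3+O(n^4)$ we obtain
$$
	|\partial_\sigma^i\partial_n^jw|\le\vartheta|n|^{3-j}\quad\mbox{for }0\le i,j\le2,\qquad\vartheta:=Cm_0+C'r,
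$$
where $C$ is independent of $m_0$ and $r$, and $C'$ is independent of $r$. By \eqref{fermi}, the field $v=\nabla^\perp w$ satisfies $|\tau\cdot Dv\,\tau|\le C\vartheta n^2$ and $|\tau\cdot Dv\,N|\le C\vartheta|n|$. On the support of $w$ we have $|\tau\cdot DU\,\tau|\le1$ and $|\tau\cdot DU\,N|\le C|n|$ by \eqref{kin}. Thus, for $\vartheta\le1$,
$$
	1-|Du|^2\ge(c_*-C\vartheta)\dist(\cdot,\Gamma)^2 .
$$
We choose first $m_0$ and then $r$ so small that $\vartheta\le1$ and $C\vartheta\le c_*/2$. Then $u(t)\in K$ and $\{|Du|=1\}=\Gamma\times[t_0,T]$. All the hypotheses of Proposition~3.1 hold, and the theorem follows. \hfill$\Box$

\subsection{Passage to the limit as $p\to\infty$}

\paragraph{Proof of Theorem 2.2.}
We repeat Subsection~4.5 with $a=\widehat m=1$, omitting the time derivative and the convective terms. Proposition~3.1 gives the assertions on $u$ and its multiplier. The stationary form of \eqref{work}, with $v=u$, reads
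\begin{equation}
	\int_\Omega f\cdot u\,dx-2\nu\int_\Omega Du:Du\,dx=2m\ell . \label{energy}
\end{equation}
By minimality,
$$
	J(u_p)+\frac2p\int_\Omega|Du_p|^p\,dx\le J(u)+\frac2p|\Omega| .
$$
Hence $u_p$ is bounded in $V$ and $\int_\Omega|Du_p|^pdx\le Cp$. By H\"older's inequality every weak limit point belongs to $K$, and by lower semicontinuity it minimizes $J$ there. So $u_p\to u$ weakly and $J(u_p)\to J(u)$, which implies strong convergence in $V$.

We now test the equation for $u_p$ by $u_p$ and by $u$. In view of \eqref{energy},
$$
	\int_\Omega|Du_p|^p\,dx\to m\ell,\qquad\int_\Omega S_p:Du\,dx\to2m\ell .
$$
H\"older's inequality gives $\limsup_{p\to\infty}\int_\Omega|S_p|\,dx\le m\ell$. Thus every weak star limit point $S$ of $S_p$ satisfies
$$
	2m\ell=\int_{\overline\Omega}Du:dS\le2\int_{\overline\Omega}|Du|\,d|S|\le2|S|(\overline\Omega)\le2m\ell .
$$
Equality holds throughout. Therefore $|S|$ is concentrated on $\Gamma$, has mass $m\ell$, and $S=Du\,|S|$. Passing to the limit in the equation, we see that the restriction of $|S|$ to $\Omega$ is a multiplier for $u$. By uniqueness it equals $m\HG$, which leaves no mass for the end points. Hence $S=m\,Du\,\HG$, and the whole family converges. Since this limit is singular and nonzero, no subsequence is bounded in $L^r(\Omega)$ with $r>1$. \hfill$\Box$

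\end{document}
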